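# Non-quantizable integrable systems, Poisson maps and Poisson brackets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give explicit examples of four things:

- a polynomial Liouville integrable system with no quantization;
- a linear Poisson projection between affine spaces with no quantization;
- a non-quantizable Poisson bracket on a polynomial ring in countably many variables over $\mathbb Q$;
- a Poisson bracket on $\mathbb Z[x,y,z]$ that has no quantization in any positive characteristic.

In particular, Kontsevich's formality theorem does not extend to Hawkins's $L_\infty$-algebra of a diagram of algebras, even for one inclusion of polynomial rings.

## 1. Results

A *quantization* of a Poisson algebra $A$ over a field $k$ is an $\hbar$-adically complete, $\hbar$-torsion-free $k[[\hbar]]$-algebra $\mathcal A$ with $\mathcal A/\hbar\mathcal A=A$, such that
$$[P,Q]_\hbar:=(PQ-QP)/\hbar$$
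reduces to the Poisson bracket. A *quantization modulo $\hbar^r$* is a flat $k[\hbar]/\hbar^r$-algebra with the same two reduction properties. A quantization of a Poisson homomorphism is a lift of it between some quantizations of its source and target. We impose no locality, homogeneity or symmetry condition.

Kontsevich's formality theorem [Ko] implies that every Poisson bracket on a polynomial ring in finitely many variables, in characteristic zero, has a quantization. This extends to smooth affine varieties [Ye] and to local complete intersections [Pr]. Mathieu's non-quantizable Poisson algebras [Ma] are singular.

Hawkins [Ha] constructed the $L_\infty$-algebra governing deformations of a diagram of algebras. He proposed it as a route to formality theorems for diagrams and to a classification of quantizations of field theories. His acyclicity conjecture was proved in [CH], which does not address formality of this $L_\infty$-algebra. We show that the existence theorem itself fails for diagrams, for infinitely many degrees of freedom, and in positive characteristic.

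In Theorems A–C, $k$ has characteristic zero and $\mathbb A^{24}$ has its standard symplectic structure.

### Integrable systems

Garay and van Straten [GvS] call it a well-known problem whether every Liouville integrable system can be quantized. Such a system consists of $n$ algebraically independent, Poisson-commuting polynomials on $\mathbb A^{2n}$, and one asks for commuting lifts. They define obstruction classes and prove that these vanish under additional hypotheses. Bordemann [Bo, §7] asks the question for two commuting polynomials, with a free choice of star product. Sharygin and Talalaev [ST] ask it for Poisson-commutative subalgebras. All three answers are negative.

**Theorem A.** *There are polynomials $F,G$ on $\mathbb A^{24}$, belonging to a polynomial Liouville integrable system, that have no commuting lifts in any quantization of $k[\mathbb A^{24}]$. Even in the Moyal algebra of formal power series at the origin, they have no lifts that commute modulo $\hbar^4$.*

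Differential star products on a symplectic manifold are locally equivalent to the Moyal product. So Taylor expansion excludes smooth and holomorphic quantum corrections as well.

### Poisson maps and diagrams

Willwacher [W1] found a zero of a Poisson structure that cannot be quantized for Kontsevich's product or for a restricted class of its modifications. The case of arbitrary star products remained open. So did the question whether the Cattaneo–Felder anomaly [CF] is a genuine obstruction for coisotropic submanifolds.

**Theorem B.** *Let $B=k[s,t]$ with $\{s,t\}=t$.*

1. *There is a Poisson homomorphism $B\to k[\mathbb A^{24}]$ with no quantization.*
2. *The bracket of $B$ extends to $A=k[s,t,z_1,\dots,z_{24}]$ in such a way that the inclusion $B\subset A$ has no quantization.*
3. *For this bracket the subspace $s=t=0$ is coisotropic, but the module $A/(s,t)$ has no flat formal deformation over any quantization of $A$.*
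4. *Hawkins's $L_\infty$-algebra of the diagram $k[s,t]\hookrightarrow k[s,t,z_1,\dots,z_{24}]$ is not formal.*

### Infinitely many variables

There is no universal quantization formula built from graphs without oriented cycles [Sh, Di, W2]. This does not decide whether each individual bracket can be quantized by other means. Shoikhet [Sh], working in a graded setting, expected that some cannot.

**Theorem C.** *There is a Poisson bracket on a polynomial ring in countably many variables with no quantization. This ring is an increasing union of finitely generated polynomial Poisson subalgebras.*

### Positive characteristic

Symplectic varieties with a restricted structure are quantized in [BK, BKTV]. Gerstenhaber [Ge] asked whether quantization of a smooth Poisson variety requires only that the characteristic exceed the dimension. The answer is negative.

**Theorem D.** *Consider the Poisson bracket on $\mathbb Z[x,y,z]$ given by*
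$$\{x,y\}=x^2(1-x)\,y,\qquad \{x,z\}=x^2(1-x)\,z^2(1-z),\qquad \{y,z\}=0 .$$

1. *Over every field of characteristic $p>0$, it has no quantization modulo $\hbar^{p+2}$.*
2. *There is a smooth affine symplectic fourfold over $\mathbb Z$ with the same property.*
3. *In characteristic zero, the structure constants of any star product for this bracket generate a ring in which every prime is invertible.*

Three variables are the minimum, since a polynomial ring in two variables has $HH^3=0$.

Sections 2–4 prove Theorems A–C from one construction. Section 5 is independent and proves Theorem D.

## 2. The basic polynomials

Let $\operatorname{char}k=0$. Let $O$ be the polynomial ring in twelve positions $q$, listed below, and their momenta $q^*$. The bracket is given by
$$\Pi=\sum_q(\partial_{q^*}\otimes\partial_q-\partial_q\otimes\partial_{q^*}).$$
Let $W=O[[\hbar]]$ with the Moyal product, so that
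$$[\varphi,\psi]_\hbar=\{\varphi,\psi\}+\tfrac{\hbar^2}{24}\Pi^3(\varphi,\psi)+\cdots,$$
where only even powers of $\hbar$ occur. We use the standard quantum Darboux lemma.

**Lemma 1.** *Every quantization $\mathcal A$ of a tensor product $O\otimes C$ of Poisson algebras is isomorphic, as a quantization, to $W\hat\otimes\,\mathcal C$ for a quantization $\mathcal C$ of $C$.*

*Proof.* Let $z_i$ be the 24 variables, with constant brackets $\omega_{ij}$. By the Poincaré lemma, the Koszul complex of the derivations $\{z_i,\cdot\}$ on $O\otimes C$ has cohomology $C$, concentrated in degree zero.

Suppose lifts $Z_i$ satisfy $[Z_i,Z_j]_\hbar=\omega_{ij}+\hbar^re_{ij}$ with $r\ge1$. The Jacobi identity makes $(e_{ij})$ a cocycle modulo $\hbar$. Changing the $Z_i$ at order $\hbar^r$ therefore removes it to that order. In the limit, $[Z_i,Z_j]_\hbar=\omega_{ij}$.

The same argument in degree one lifts every element of $C$ to the centralizer $\mathcal C$ of the $Z_i$. Hence $\mathcal C$ quantizes $C$. The map $W\hat\otimes\,\mathcal C\to\mathcal A$ is an isomorphism modulo $\hbar$, so it is an isomorphism. ∎

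The positions carry two weights. The momenta carry the opposite weights.

| $q$ | $x$ | $y_0$ | $y_1$ | $y_2$ | $u_1,u_2,u_3$ | $v_1,v_2,v_3$ | $w_1,w_2$ |
|---|---|---|---|---|---|---|---|
| $j(q)$ | $1$ | $5$ | $-2$ | $-3$ | $1$ | $-1$ | $1$ |
| $e(q)$ | $0$ | $1$ | $0$ | $0$ | $1$ | $1$ | $0$ |

Put $J=\sum j(q)\,qq^*$ and $E=\sum e(q)\,qq^*$. Then $\{J,\cdot\}$ and $\{E,\cdot\}$ multiply a monomial by its $j$-weight and its $e$-weight. Write $\xi=x^*$, and abbreviate
$$u_0=y_0y_1^2,\qquad v_0=y_0y_2^2,\qquad \gamma=y_1x+y_2x^2,\qquad h_i=u_ix-v_ix^3\quad(0\le i\le3).$$
Define
$$\begin{aligned}
f&=\tfrac12y_1x^2+\tfrac13y_2x^3+\sum_{i=1}^3\,(u_{i-1}u_i^*+v_{i-1}v_i^*),\\
g&=y_0(y_1-y_2x)\,\xi^3+3h_1\xi^2+6\gamma h_2\,\xi+6\gamma^2h_3,\\
\theta&=y_0y_1y_2,\qquad K_1=w_1w_1^*,\qquad K_2=w_2w_2^*,\qquad G=g+\theta K_2 .
\end{aligned}$$

The construction starts from an anomaly of Groenewold's type [Gr]: the identity $\{x^3/3,\xi^3\}=\{x^2/2,x\xi^3\}$ fails for Moyal brackets. The variables $y,u,v$ turn this identity into the single relation $\{f,g\}=0$. The terms $J$ and $\theta K_i$ will prevent quantum corrections from cancelling the anomaly.

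Let $I\subset O$ be the ideal generated by $y_0^2,y_1^2,y_2^2$ and the other 21 variables. The quotient $O/I$ has the following basis.

| monomial | $1$ | $y_0$ | $y_1$ | $y_2$ | $y_1y_2$ | $y_0y_2$ | $y_0y_1$ | $\theta$ |
|---|---|---|---|---|---|---|---|---|
| $j$ | $0$ | $5$ | $-2$ | $-3$ | $-5$ | $2$ | $3$ | $0$ |
| $e$ | $0$ | $1$ | $0$ | $0$ | $0$ | $1$ | $1$ | $1$ |

Let $\Phi(\varphi)$ be the coefficient of the monomial $\theta$ in $\varphi$. Let $\Phi_i(\varphi)$ be the coefficient of $\theta K_i$. Note that $\Phi(I)=0$.

**Lemma 2.**

(a) *The polynomials $J,f,g,\theta,K_1,K_2$ commute pairwise. Also $\{E,f\}=0$ and $\{E,G\}=G$.*

(b) *The derivation $\{f,\cdot\}$ is locally nilpotent.*

(c) *The polynomials $f,g,\theta K_i$ and all their first partial derivatives lie in $I$.*

(d) *For every $\varphi$ we have $\Phi_i\{f,\varphi\}=\Phi_i\{g,\varphi\}=0$ and $\Phi_i\{\theta K_l,\varphi\}=\delta_{il}\,\Phi\{\theta,\varphi\}$.*

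(e) *Let $F$ be a quadratic form plus either $f$ or $f+\theta K_1$. Then $\chi=\frac1{24}\Pi^3(F,G)$ satisfies $\Phi(\chi)=-\frac12$.*

*Proof.* (a) Let $N=\sum_{i=1}^3(u_{i-1}\partial_{u_i}+v_{i-1}\partial_{v_i})$. We have $Nh_i=h_{i-1}$ for $i\ge1$, and $y_0(y_1-y_2x)\gamma=h_0$. Hence
$$Ng=3h_0\xi^2+6\gamma h_1\xi+6\gamma^2h_2=\gamma\,\partial_\xi g .$$
The only momentum in $g$ is $\xi$, so $\{f,g\}=Ng-\gamma\,\partial_\xi g=0$. The brackets with $J$ and $E$ follow from the weights. In each remaining pair, no variable of one polynomial is conjugate to a variable of the other.

(b) The derivation kills $x,y_i,w_i,w_i^*$. It sends $u_i\mapsto u_{i-1}$ and $u_i^*\mapsto-u_{i+1}^*$, where $u_4^*=0$, and acts likewise on $v_i,v_i^*$. It sends $\xi$ and the $y_i^*$ into $k[x,y_0,y_1,y_2,u_1^*,v_1^*]$. So it is triangular.

(c) We have $g\in(x,\xi)^3$ and $\theta K_i\in(w_i,w_i^*)^2$. Every term of $f$ lies in $I^2$, because $u_0,v_0\in I$.

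(d) The monomials in the first derivatives of $f$ and $g$ lie in $I$ and involve no $w_l$ or $w_l^*$. So none of them divides $\theta K_i$. Next,
$$\{\theta K_l,\varphi\}=K_l\{\theta,\varphi\}+\{K_l,\theta\varphi\}.$$
The operator $\{K_l,\cdot\}$ is diagonal on monomials and kills $\theta K_i$, so $\Phi_i$ kills the last term.

(e) Quadratic forms do not contribute to $\Pi^3$, nor do pairs without conjugate variables. So $\Pi^3(F,G)=\Pi^3(f,g)$. Since $\xi$ is the only momentum in $g$, only derivatives of $f$ in $x$ and the momenta contribute. The only nonzero third derivative of that kind is $\partial_x^3f$. Thus
$$\Pi^3(f,g)=-\partial_x^3f\;\partial_\xi^3g=-12\,y_0y_2(y_1-y_2x).\qquad∎$$

## 3. Proof of Theorem A

Take
$$F=J+f+\theta K_1,\qquad G=g+\theta K_2 .$$

### Integrability

The following seven polynomials in $y,u,v$ have $j$-weight zero and are killed by $N$:
$$\theta,\qquad y_0^2y_1^5,\qquad u_0v_1-v_0u_1,$$
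$$y_1(2u_0u_2-u_1^2),\qquad y_2(3u_0^2u_3-3u_0u_1u_2+u_1^3),$$
$$y_0y_2(2v_0v_2-v_1^2),\qquad y_0y_1(3v_0^2v_3-3v_0v_1v_2+v_1^3).$$
They therefore commute with each other and with $J,f,g,K_1,K_2$.

Append $K_1,\ K_2,\ G,\ F-J,\ J$ to the list. The first two of the twelve entries are algebraically independent. Each later entry involves a variable absent from the earlier ones, namely
$$u_1,\ u_2,\ u_3,\ v_2,\ v_3,\ w_1,\ w_2,\ \xi,\ u_1^*,\ y_0^*$$
in turn. Replacing $F-J$ by $F$ gives a Liouville integrable system containing $F$ and $G$.

### Non-quantizability

Let $\hat O$ be the ring of formal power series, with maximal ideal $\mathfrak m$. By Lemma 1 it suffices to work in $\hat O[[\hbar]]$ with the Moyal product. Suppose that
$$F+\hbar a+\hbar^2a_2+\cdots\qquad\text{and}\qquad G+\hbar b+\hbar^2b_2+\cdots$$
commute modulo $\hbar^4$. Then
$$\{F,b\}+\{a,G\}=0,\tag{1}$$
$$\{F,b_2\}+\{a_2,G\}+\{a,b\}+\chi=0.\tag{2}$$

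**Step 1. We may assume that $a$ and $b$ have $j$-weight zero.** The derivation $\{f+\theta K_1,\cdot\}$ preserves $j$-weights and powers of $\mathfrak m$. By Lemma 2(b) it is nilpotent on $\mathfrak m/\mathfrak m^2$, hence on each $\hat O/\mathfrak m^r$. So $\{F,\cdot\}$ is bijective on the space of series with no monomial of weight zero.

For $R\in\hat O$, the automorphism $\exp(\hbar[R,\cdot]_\hbar)$ changes $a$ to $a+\{R,F\}$. Choose $R$ so that the new $a$ has weight zero. Equation (1) then forces $b$ to have weight zero.

**Step 2. We compute $\{a,b\}$ modulo $I$.** Every variable other than the $y_i,y_i^*$ has weight $\pm1$. These weights do not occur in $O/I$, so the corresponding derivatives of $a$ and $b$ vanish modulo $I$.

The only basis monomial of weight $-j(y_i)$ is $\theta/y_i$. Hence $\partial_{y_i}a\equiv\Phi(a)\,\partial_{y_i}\theta$, and likewise for $b$. Therefore
$$\{a,b\}\equiv\Phi(b)\{a,\theta\}+\Phi(a)\{\theta,b\}\pmod I .$$

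**Step 3. The contradiction.** Apply $\Phi_1$ and $\Phi_2$ to (1). Both kill $\{J,b\}$, so Lemma 2(d) gives $\Phi\{\theta,b\}=0$ and $\Phi\{a,\theta\}=0$. By Step 2, $\Phi\{a,b\}=0$.

The functional $\Phi$ kills the first two terms of (2), by Lemma 2(c) and because $\theta$ has weight zero. So (2) gives $\Phi(\chi)=0$, contradicting Lemma 2(e). ∎

The system is integrable in the sense of the published version of [GvS]. Its fibres are not equidimensional, and we make no claim about systems whose fibres are.

## 4. Proofs of Theorems B and C

For $m\ge1$ let $O_m$ be a copy of $O$. In it put
$$F_m=10^mJ+E+f,\qquad G_m=G .$$
By Lemma 2(a), $\{F_m,G_m\}=G_m$. For a set $M$ of positive integers, let
$$A_M=k[s,t]\otimes\bigotimes_{m\in M}O_m .$$
Give $\bigotimes O_m$ the product bracket. For $\varphi\in O_m$ set
$$\{s,t\}=t,\qquad\{s,\varphi\}=\{F_m,\varphi\},\qquad\{t,\varphi\}=\{G_m,\varphi\}.$$
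This is a Poisson bracket, since the Lie algebra spanned by $s,t$ acts by Poisson derivations. The examples are:

- for Theorem B(1), the map $B\to O_1$ with $s\mapsto F_1$ and $t\mapsto G_1$;
- for Theorem B(2), the inclusion $B\subset A_{\{1\}}$;
- for Theorem C, the algebra $A_{\{1,2,3,\dots\}}$, which is the union of the $A_{\{1,\dots,n\}}$.

In this section the *weight* of a variable of $O_m$ is $10^mj+e$. The variables $s$ and $t$ have weights $0$ and $1$. Then
$$\{s,\cdot\}=\mathrm{wt}+\nu,$$
where $\mathrm{wt}$ is the weight derivation, and $\nu$ kills $s,t$ and equals $\{f,\cdot\}$ on each $O_m$. The derivation $\nu$ preserves weights and is locally nilpotent. Hence, for each integer $r$,
$$\{s,\cdot\}-r\ \text{ is bijective on every weight space of weight}\ne r.\tag{3}$$

Fix $n\in M$, and put $s'=s-F_n$ and $t'=t-G_n$. Call the variables $z$ of the $O_m$ with $m\neq n$ *spectators*. Then $A_M=O_n\otimes C$ as Poisson algebras, where $C$ is the polynomial ring in $s'$, $t'$ and the spectators, and $\{s',t'\}=t'$. Statement (3) also holds inside $C$.

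The next proposition also covers the degenerate case $A=O_1$. There we take $n=1$, $C=k$, $s=F_1$, $t=G_1$, $s'=t'=0$, and no spectators. Polynomials are evaluated on noncommuting elements by symmetrizing each monomial.

**Proposition 3.** *Let $\mathcal A$ be a quantization of $A=O_n\otimes C$. Let $S,T,Z$ be arbitrary lifts of $s$, $t$ and the spectators. Then there are no polynomials $c,d$ in $s,t$ and the spectators, with $c$ homogeneous of weight $1$, such that*
$$[S,T]_\hbar\equiv T+\hbar\,c(S,T,Z)+\hbar^2d(S,T,Z)\pmod{\hbar^3}.\tag{4}$$

*Proof.* Suppose that (4) holds.

**Step 1. The equations.** By Lemma 1, $\mathcal A=W\hat\otimes\,\mathcal C$. Identify $\mathcal C$ with $C[[\hbar]]$ by symmetrizing monomials in lifts of the generators. Its product is then $\varphi\psi+\frac\hbar2\{\varphi,\psi\}+\cdots$. Write its bracket as
$$[\cdot,\cdot]_\hbar=\{\cdot,\cdot\}+\hbar\pi_1+\hbar^2\pi_2+\cdots .$$
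The Leibniz rule for commutators, together with the Jacobi identity, shows that $\pi_1$ is an alternating biderivation. Extend it $O_n$-bilinearly to $A$.

On $\mathcal A=A[[\hbar]]$, the product again begins with $\varphi\psi+\frac\hbar2\{\varphi,\psi\}$. The bracket is $\{\cdot,\cdot\}+\hbar\pi_1$ modulo $\hbar^2$. Write
$$S=s+\hbar a+\hbar^2a_2+\cdots,\qquad T=t+\hbar b+\hbar^2b_2+\cdots,\qquad Z=z+\hbar z^{(1)}+\cdots .$$
Let subscripts on $c$ denote partial derivatives. The coefficients of $\hbar$ and $\hbar^2$ in (4) give
$$\{s,b\}-b+\{a,t\}+\pi_1(s',t')=c,\tag{5}$$
$$\begin{aligned}\{s,b_2\}-b_2+\{a_2,t\}+\{a,b\}+\chi+\pi_1(s',b)+\pi_1(a,t')+\pi_2(s',t')\\=c_sa+c_tb+\textstyle\sum_zc_zz^{(1)}+d .\end{aligned}\tag{6}$$

**Step 2. Normalization.** Applying $\exp(\hbar[R,\cdot]_\hbar)$ to $S,T,Z$ preserves (4). By (3) we may therefore assume that $a$ has weight $0$. Then (5) and (3) show that $b$ is the sum of an element of weight $1$ and an element of $C$.

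Use the variables of $O_n$, together with $s',t'$ and the spectators, as coordinates on $A$. Define $\Phi$ and $\Phi_2$ as the coefficients of the monomials $\theta$ and $\theta K_2$ of $O_n$. Let $\mathfrak I$ be the ideal generated by $I\subset O_n$, by $s',t'$ and by the spectators. Congruences below are modulo $\mathfrak I$.

We have $s,t\in\mathfrak I$. By Lemma 2(c) and the definition of the bracket, the derivations $\nu$, $\{t,\cdot\}$ and $\{s',\cdot\}$ take values in $\mathfrak I$. With $\lambda=10^n$, the basis of $A/\mathfrak I=O/I$ has the eight distinct weights
$$0,\quad5\lambda+1,\quad-2\lambda,\quad-3\lambda,\quad-5\lambda,\quad2\lambda+1,\quad3\lambda+1,\quad1.\tag{7}$$
The weight of a variable of $O_m$ has absolute value between $10^m-1$ and $5\cdot10^m+1$. So neither the weight of a spectator nor its negative occurs in (7).

**Step 3. We apply $\Phi$ to (6).** Compare weights with (7). The only first derivatives of $a$ that can be nonzero modulo $\mathfrak I$ are the $\partial_{y_i^*}a$ and $\partial_{s'}a$. The last is congruent to a constant. Likewise $\partial_{y_i}b\equiv\Phi(b)\,\partial_{y_i}\theta$. Hence
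$$\{a,b\}\equiv\Phi(b)\{a,\theta\}.$$

Apart from $\{a,b\}$ and $\chi$, every term on the left of (6) is killed by $\Phi$:

- We have $\{s,b_2\}-b_2\equiv(\mathrm{wt}-1)b_2$, and $\theta$ has weight $1$.
- We have $\{a_2,t\}\equiv0$.
- The terms $\pi_2(s',t')$ and $\pi_1(a,t')\equiv\partial_{s'}a\cdot\pi_1(s',t')$ are congruent to constants.
- The term $\pi_1(s',b)$ is a $C$-linear combination of $\partial_{t'}b$ and the $\partial_zb$. By Step 2, the monomials $\theta t'$ and $\theta z$ do not occur in $b$.

Since $c$ has weight $1$, its linear part is $\mu t$ for some $\mu\in k$. So $c_s\equiv c_z\equiv0$ and $c_t\equiv\mu$. Also $d$ is congruent to a constant. Thus (6) gives
$$\Phi(b)\,\Phi\{a,\theta\}-\tfrac12=\mu\,\Phi(b).\tag{8}$$

**Step 4. We apply $\Phi_2$ to (5).** The monomial $\theta K_2$ has weight $1$. Together with Lemma 2(d), this gives
$$\Phi_2(\{s,b\}-b)=0,\qquad\Phi_2\{a,t\}=\Phi\{a,\theta\}.$$
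Also $\Phi_2(C)=0$.

To find $\Phi_2(c)$, set all coordinates except $y_0,y_1,y_2,w_2,w_2^*\in O_n$ to zero. Then $c$ becomes $c(\lambda K_2,\theta K_2,0)$, so $\Phi_2(c)=\mu$.

Hence $\Phi\{a,\theta\}=\mu$. Equation (8) now reads $-\frac12=0$, a contradiction. ∎

**Proof of Theorem C.** Suppose that $\mathcal A$ quantizes $A_{\{1,2,\dots\}}$. Choose lifts $S,T,Z$ of $s$, $t$ and all the other variables. Their symmetrized monomials form a topological basis. So (4) holds for some polynomials $c,d$, which at this point may involve any of the variables.

Replacing $T$ by $T+\hbar\,r(S,T,Z)$ changes $c$ by $\{s,r\}-r$. By (3) we can make $c$ homogeneous of weight $1$. Re-expand using the new $T$ to obtain the new $d$.

The polynomials $c$ and $d$ involve finitely many variables. Choose $n$ so that no variable of $O_n$ occurs in them. This contradicts Proposition 3. ∎

**Proof of Theorem B.** (1) and (2). Let $\mathcal B\to\mathcal A$ quantize either map. The argument just given, carried out in $\mathcal B$, produces lifts $S,T$ satisfying (4). Here $c,d\in k[s,t]$, and $c$ has weight $1$. The images of $S,T$ in $\mathcal A$ contradict Proposition 3.

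(3) The subspace is coisotropic because $\{s,t\}=t$. Write a quantization of $A_{\{1\}}$ as $W\hat\otimes\,\mathcal C$. Suppose that $\mathcal M$ is a complete, $\hbar$-torsion-free module with $\mathcal M/\hbar\mathcal M=A_{\{1\}}/(s,t)$.

Then $\mathcal M$ is free of rank one over $W$, and $\mathcal C$ acts by $W$-endomorphisms. This gives a homomorphism $\mathcal C^{\rm op}\to W$ reducing to $-s'\mapsto F_1$, $-t'\mapsto G_1$. With generators $-s',-t'$, the algebra $\mathcal C^{\rm op}$ quantizes $B$. This contradicts (1).

(4) For a single arrow, Maurer–Cartan elements of the reduced Hochschild complex are deformations of the diagram [Ha, §§7.3–7.4]. The reduced complex is a quasi-isomorphic $L_\infty$-subalgebra of the full one.

Let $\mathcal B$ be the quantization of $B$ with the relation $ST-TS=\hbar T$. The assignment $S\mapsto F_1+S$, $T\mapsto G_1+T$ defines a homomorphism $\mathcal B\to W\hat\otimes\,\mathcal B$ modulo $\hbar^3$. So the diagram has a deformation modulo $\hbar^3$. Its first-order class $\alpha$ therefore satisfies $[\alpha,\alpha]=0$.

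Suppose the $L_\infty$-algebra were formal, that is, $L_\infty$-quasi-isomorphic to its cohomology Lie algebra. Then $\hbar\alpha$ would transfer to a deformation over $k[[\hbar]]$ with first-order class $\alpha$. Hochschild 2-coboundaries of a commutative algebra are symmetric, so this deformation would induce the same Poisson brackets. This contradicts (2). The same argument applies to the asimplicial complex. ∎

## 5. Positive characteristic

Let $k$ be a perfect field of characteristic $p$. In any associative $k$-algebra, $\operatorname{ad}(P^p)=(\operatorname{ad}P)^p$.

We also use Jacobson's formula $(D+a)^p=D^p+a^p+D^{p-1}(a)$, for a derivation $D$ and an element $a$ of a commutative $k$-algebra. Taking $a=D\zeta/\zeta$ and applying both sides to $1$ gives
$$\frac{D^p\zeta}{\zeta}=\Big(\frac{D\zeta}{\zeta}\Big)^p+D^{p-1}\Big(\frac{D\zeta}{\zeta}\Big).\tag{9}$$

**Lemma 4.** *Suppose a Poisson domain $A$ has a quantization modulo $\hbar^{p+2}$. Then so does every finite separable extension $L$ of its fraction field, with the unique extension of the bracket.*

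*Proof.* Put $r=p^2$, so that $r\ge p+2$. Every $r$-th power in the quantization is central. Inverting the central elements with nonzero reduction gives a quantization $\mathcal A$ of the fraction field $L_0$ modulo $\hbar^{p+2}$.

Write $L=L_0(\alpha)$. By separability, $L=L_0(\alpha^r)$. The coefficients of the minimal polynomial of $\alpha^r$ are $r$-th powers, so it lifts to a monic polynomial $P\in\mathcal A[X]$ with central coefficients. The algebra $\mathcal A[X]/(P)$ is free over $\mathcal A$ and reduces to $L$. Its induced bracket extends that of $L_0$, and such an extension is unique by separability. ∎

The obstruction is the following general statement.

**Proposition 5.** *Let $L\supset k$ be a Poisson field. Let $\zeta_1,\dots,\zeta_n\in L$ be such that the monomials $\zeta^a$ with $0\le a_i<p$ form a basis of $L$ over $L^p$. Suppose that*
$$\{\zeta_i,\zeta_j\}=\rho_{ij}^{\,p}\,\zeta_i\zeta_j\qquad(\rho_{ij}\in L),$$
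*and that the matrix $(\rho_{ij})$ kills no nonzero vector of $\mathbb F_p^n$. Put $\delta_i=\zeta_i^{-1}\{\zeta_i,\cdot\}$. If $L$ has a quantization modulo $\hbar^{p+2}$, then*
$$\delta_i\rho_{jl}-\delta_j\rho_{il}+\delta_l\rho_{ij}=0\qquad(i<j<l).\tag{10}$$

*Proof.*

**Step 1. Linear algebra.** The derivation $\delta_i$ acts on $L^p\zeta^a$ by the scalar $(\sum_j\rho_{ij}a_j)^p$. For $a\ne0$, one of these scalars is nonzero. So the Koszul complex of the $\delta_i$ is exact on that summand. On $L^p$ its differential is zero.

Let $\tau:L\to L^p$ be the projection onto the summand $a=0$. It kills all Poisson brackets. Indeed, the bracket is $L^p$-bilinear, and $\{\zeta^a,\zeta^b\}$ is an $L^p$-multiple of $\zeta^{a+b}$ that vanishes when $a+b\equiv0 \pmod p$. It also kills the image of each $\delta_i$.

**Step 2. An associativity identity.** Let $\mathcal A$ be the quantization. Choose lifts $X_i$ of $\zeta_i$ and $R_{ij}$ of $\rho_{ij}$. The $X_i$ are invertible. Put $\sigma_i(P)=X_iPX_i^{-1}$. For $i<j$, define $c_{ij}$ by $X_iX_j=c_{ij}X_jX_i$.

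Reordering $X_iX_jX_l$ into $X_lX_jX_i$ in the two possible ways gives
$$c_{ij}\,\sigma_j(c_{il})\,c_{jl}=\sigma_i(c_{jl})\,c_{il}\,\sigma_l(c_{ij}).\tag{11}$$

Let $\mathcal Z$ be the $k[\hbar]$-span of the $p$-th powers in $\mathcal A$. Then $[\mathcal Z,\mathcal A]\subset\hbar^p\mathcal A$. For $2\le m\le p$, call the lifts $X_i$ *$m$-normal* if
$$c_{ij}=1+\hbar R_{ij}^p+\hbar^2e_{ij}+\hbar^mr_{ij}\qquad\text{with }e_{ij}\in\mathcal Z,\ r_{ij}\in\mathcal A.$$
Any lifts are $2$-normal.

Suppose the lifts are $m$-normal. Then the $c_{ij}$ commute with each other modulo $\hbar^{2m+1}$, hence modulo $\hbar^{m+2}$. Write $\bar r_{ij}$ for the reduction of $r_{ij}$, and put
$$H_{ij}=\{\rho_{ij},\cdot\},\qquad o_{l,ij}=-H_{ij}^p(\zeta_l)/\zeta_l.$$
Using $\operatorname{ad}(R_{ij}^p)=(\operatorname{ad}R_{ij})^p$, we get
$$\sigma_l(c_{ij})\equiv c_{ij}+\hbar^{m+1}\delta_l\bar r_{ij}+\hbar^{p+1}o_{l,ij}\pmod{\hbar^{m+2}}.$$
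So, modulo $\hbar^{m+2}$, identity (11) becomes
$$\hbar^{m+1}\big(\delta_i\bar r_{jl}-\delta_j\bar r_{il}+\delta_l\bar r_{ij}\big)+\hbar^{p+1}\big(o_{i,jl}-o_{j,il}+o_{l,ij}\big)\equiv0.\tag{12}$$

**Step 3. There are $p$-normal lifts.** Suppose the lifts are $m$-normal with $m<p$. Then (12) says that $(\bar r_{ij})$ is a Koszul cocycle. By Step 1,
$$\bar r_{ij}=\tau(\bar r_{ij})+\delta_is_j-\delta_js_i$$
for some $s_i\in L$.

Let $g_i=1-\hbar^{m-1}S_i$, where $S_i$ lifts $s_i$. Replacing $X_i$ by $g_iX_i$ replaces $c_{ij}$ by
$$g_i\,\sigma_i(g_j)\,c_{ij}\,\sigma_j(g_i)^{-1}g_j^{-1}\equiv c_{ij}-\hbar^m(\delta_is_j-\delta_js_i)\pmod{\hbar^{m+1}}.$$
Here we used that $g_i,g_j,c_{ij}$ commute modulo $\hbar^{m+1}$, since $m\ge2$.

The element $\tau(\bar r_{ij})\in L^p$ lifts to a $p$-th power, which can be absorbed into $e_{ij}$. So the new lifts are $(m+1)$-normal.

**Step 4. The obstruction.** Take $m=p$ in (12). By flatness, the two parenthesized expressions have sum zero in $L$. Apply $\tau$, which kills the first expression.

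Since $\tau$ kills the image of $H_{ij}$, formula (9) gives
$$\tau(o_{l,ij})=\big(-H_{ij}(\zeta_l)/\zeta_l\big)^p=(\delta_l\rho_{ij})^p .$$
So the $p$-th power of the left side of (10) vanishes. ∎

**Proof of Theorem D.** The bracket is given by the bivector $U_1\wedge(U_2+U_3)$, where
$$U_1=x^2(1-x)\partial_x,\qquad U_2=y\,\partial_y,\qquad U_3=z^2(1-z)\partial_z .$$
These vector fields commute, so the Jacobi identity holds over $\mathbb Z$.

(1) After extending scalars, we may assume that $k$ is perfect.

We first show that $U_1^p=x^pU_1$. Write $U_1^p=hU_1$ with $h\in k(x)$. For $\eta=x/(1-x)$ we have $U_1\eta/\eta=x$. Also $U_1(1/x)=x-1$, so
$$U_1^{p-1}(x)=U_1^p(1/x)=h\,(x-1).$$
Formula (9), applied to $\eta$, gives $hx=x^p+h(x-1)$. Hence $h=x^p$.

Let $L=k(\alpha,y,\beta)$ with $\alpha^{p-1}=x$ and $\beta^{p-1}=z$. This is a separable extension of $k(x,y,z)$. The nonzero derivation $D=\alpha^{-p}U_1$ of $k(\alpha)$ satisfies $D^p=D$. So it is diagonalizable and has a nonzero eigenvalue in $\mathbb F_p$.

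A suitable power of an eigenvector is a nonzero $\zeta_1\in k(\alpha)$ with $U_1\zeta_1=\alpha^p\zeta_1$. In the same way choose a nonzero $\zeta_3\in k(\beta)$ with $U_3\zeta_3=\beta^p\zeta_3$. Put $\zeta_2=y$.

The $p^3$ monomials $\zeta^a$ are joint eigenvectors of $U_1,U_2,U_3$ with distinct triples of eigenvalues. They therefore form a basis of $L$ over $L^p$. The brackets have the form required in Proposition 5, with
$$\rho_{12}=\alpha,\qquad\rho_{13}=\alpha\beta,\qquad\rho_{23}=0.$$
A kernel vector $a\in\mathbb F_p^3$ satisfies $a_1=0$ and $a_2+\beta a_3=0$, so it is zero.

Finally, $\delta_2=-U_1$ and $\delta_3=-\beta^pU_1$. Hence
$$\delta_1\rho_{23}-\delta_2\rho_{13}+\delta_3\rho_{12}=(\beta-\beta^p)\,U_1(\alpha)\ne0 .\tag{13}$$
By Proposition 5 and Lemma 4, there is no quantization modulo $\hbar^{p+2}$.

(2) Add a variable $w$, and put $U_4=w\,\partial_w$. The Poisson bivector
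$$U_1\wedge(U_2+U_3)+U_3\wedge U_4$$
has Pfaffian $1$ in the frame $U_1,\dots,U_4$. So it is symplectic on the affine open subscheme of $\mathbb A^4_{\mathbb Z}$ where $xyzw(1-x)(1-z)$ is invertible.

Use the field $L(w)$ and $\zeta_4=w$. The new matrix entries are $\rho_{34}=\beta$ and $\rho_{14}=\rho_{24}=0$, so the matrix is invertible. The value (13) is unchanged, and the same conclusion follows.

(3) Let $\sum_r\hbar^rB_r$ be a star product for the bracket over a field of characteristic zero. Let $\Lambda$ be the ring generated by the coefficients of all $B_r(\varphi,\psi)$, for monomials $\varphi,\psi$ and $r\le p+1$. If $p$ were not invertible in $\Lambda$, we could reduce modulo a maximal ideal containing $p$. That would give a quantization modulo $\hbar^{p+2}$ in characteristic $p$, contradicting (1). ∎
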